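\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{mathptmx}

\numberwithin{equation}{section}

\def\Re{{\sf Re}\,}
\def\Im{{\sf Im}\,}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Non-tangential convergence of orbits]{Non-tangential convergence of
orbits of univalent self-maps of the unit disc: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be an injective holomorphic self-map of the unit disc with no fixed
points. Bracci and Roth proved that an orbit of $f$ approaches the Denjoy-Wolff
point non-tangentially exactly when, in the Koenigs domain, its distances to the
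boundary on the right and on the left are comparable. We give a short proof
based on Koebe's one-quarter theorem, Schwarz reflection and the maximum
principle. It uses neither Gromov hyperbolicity nor the corresponding theorem
for semigroups. As a consequence, we recover that semigroup-fication preserves
the type, the derivative at the Denjoy-Wolff point and non-tangential
convergence. We also show by an example that it need not preserve repelling
boundary fixed points.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A classical way to study the iterates of a holomorphic self-map of the unit disc
$\D$ is to pass to a coordinate in which the map is affine. The method goes back
to Schr\"oder and Koenigs, and was extended to maps without fixed points by
Valiron, Pommerenke, Baker and Cowen; see \cite{Abate, AB, Co}.

Suppose that $f:\D\to\D$ is univalent and has no fixed points. Its iterates
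$f^{\circ n}$ then converge to a point $\tau\in\partial\D$, the {\sl
Denjoy-Wolff point}, and $f$ is conjugate to $w\mapsto w+i$ by its {\sl Koenigs
function} $h$ (see Section~\ref{Sec:models}). One would like to tell from the
shape of the {\sl Koenigs domain} $\Omega:=h(\D)$ whether the orbits reach
$\tau$ non-tangentially. For a domain $\Omega\subsetneq\C$, $p\in\C$ and $t>0$,
put
\[
\delta^\pm_{\Omega,p}(t):=\min\Big\{t,\ \inf\big\{|w-(p+it)|:
w\in\C\setminus\Omega,\ \pm\Re(w-p)\geq0\big\}\Big\},
\]
where $\inf\emptyset=+\infty$. The purpose of this paper is to give a short
proof of the following theorem of Bracci and Roth \cite[Theorem 1.2]{BR}.

\begin{theorem}\label{Thm:main}
Let $f$ be a univalent self-map of $\D$ with no fixed points, $\tau$ its
Denjoy-Wolff point and $\Omega$ its Koenigs domain. Let $\{n_k\}$ be positive
integers tending to $+\infty$. For every $z\in\D$ and every $p\in\Omega$, the
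following conditions are equivalent:
\begin{enumerate}
\item $f^{\circ n_k}(z)\to\tau$ non-tangentially;
\item $\displaystyle
0<\liminf_{k\to\infty}\frac{\delta^+_{\Omega,p}(n_k)}{\delta^-_{\Omega,p}(n_k)}
\leq\limsup_{k\to\infty}\frac{\delta^+_{\Omega,p}(n_k)}{\delta^-_{\Omega,p}(n_k)}
<+\infty$.
\end{enumerate}
In particular, {\rm(1)} does not depend on $z$ and {\rm(2)} does not depend
on $p$.
\end{theorem}

For continuous semigroups, this criterion is due to Bracci, Contreras,
D\'iaz-Madrigal, Gaussier and Zimmer \cite[Theorem 1.1]{BCDGZ} (see also
\cite[Chapter 17]{BCD}). They construct a quasi-geodesic in $\Omega$, by a long
series of estimates, and apply Gromov's shadowing lemma. Bracci and Roth reduce
Theorem~\ref{Thm:main} to that result, using localization of the hyperbolic
metric and a second argument in Gromov's theory. Their reduction was recently
extended to non-univalent maps by Christodoulou and Zarvalis \cite{CZ}.

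The reduction in \cite{BR} attaches to $f$ a semigroup $(\phi_t)$, its {\sl
semigroup-fication}. One takes a Riemann map $h^\ast$ of $\D$ onto
\[
\Omega^\ast:=\{w\in\C: w+it\in\Omega\ \hbox{for all}\ t\geq0\}
\]
and sets $\phi_t:=(h^\ast)^{-1}\circ(h^\ast+it)$. If instead $f$ fixes
$z_0\in\D$ and $f'(z_0)=e^{-\mu}$, the flow $w+it$ is replaced by $e^{-\mu t}w$
in both formulas, and $h^\ast$ is normalized by $h^\ast(z_0)=0$. We proceed in
the opposite order: we prove Theorem~\ref{Thm:main} directly, and the comparison
between $f$ and $(\phi_t)$ follows in a few lines.

\begin{theorem}\label{Thm:semi}
Let $(\phi_t)$ be the semigroup-fication of a univalent map $f:\D\to\D$.
\begin{enumerate}
\item The maps $f$ and $\phi_1$ are both elliptic, both hyperbolic, both
parabolic of positive hyperbolic step, or both parabolic of zero hyperbolic
step.
\item If $f$ fixes $z_0\in\D$, so does $\phi_1$, and $\phi_1'(z_0)=f'(z_0)$.
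\item In the non-elliptic case, $f$ and $\phi_1$ have the same angular
derivative at their respective Denjoy-Wolff points.
\item In the non-elliptic case, for all $z,z'\in\D$ and all positive integers
$n_k\to+\infty$, the sequence $\{f^{\circ n_k}(z)\}$ converges non-tangentially
if and only if $\{\phi_{n_k}(z')\}$ does.
\end{enumerate}
\end{theorem}

These are assertions (1), (2), (3) and (5) of \cite[Theorem 1.1]{BR}. The
remaining assertion there is that, for each $A\geq1$, the boundary regular fixed
points of $f$ and of $\phi_1$ with multiplier $A$ are in bijection. This is true
for $A=1$, but it is false in general for $A>1$, as we show in
Proposition~\ref{Prop:example}. Theorem~\ref{Thm:main} is not affected.

Our proof rests on one two-sided inequality, Theorem~\ref{Thm:key}, in which no
dynamics is involved. A vertical half-line issuing from a boundary point of a
simply connected domain cuts the boundary into two sides. The inequality says
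that, seen from a point of the half-line, a side has small harmonic measure
exactly when it is much farther away than the other side. Each half of it takes
one application of Koebe's theorem.

The idea of reading the slope of an orbit from the harmonic measure of the two
sides is taken from Betsakos \cite{Bet} and Kelgiannis \cite{Kel}. The devices
used for the inequality are classical: the square root transformation, the
two-constants argument, and reflection followed by Koebe's theorem, which is
familiar from the study of hulls in a half-plane (see, {\sl e.g.},
\cite{Law}). The choice of the half-line and the elementary facts on
$\delta^\pm_{\Omega,p}$ and $\Omega^\ast$ come from \cite{BCDGZ, BR}; we prove
all those we use.

Sections~\ref{Sec:models} and~\ref{Sec:harmonic} collect the background on
Koenigs domains and on harmonic measure. The inequality is proved in
Section~\ref{Sec:key}, and the two theorems in Section~\ref{Sec:proofs}.
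Section~\ref{Sec:BRFP} contains the counterexample and is not used elsewhere.

\section{Koenigs domains and their one-sided distances}\label{Sec:models}

We take the following from the theory of models (see \cite{Co}, \cite{AB} or
\cite{Abate}). If $f:\D\to\D$ is univalent with no fixed points, there is a
univalent $h:\D\to\C$, called a Koenigs function of $f$, such that
$h\circ f=h+i$ and, with $\Omega=h(\D)$, the set
\[
\Lambda:=\bigcup_{n\in\N}(\Omega-in)
\]
is a vertical strip, a vertical half-plane or $\C$. We are free to add a
constant to $h$. For any such $h$, the three cases occur when $f$ is,
respectively, hyperbolic, parabolic of positive hyperbolic step, and parabolic
of zero hyperbolic step. The angular derivative of $f$ at $\tau$ is $e^{-\pi/a}$
if $\Lambda$ is a strip of width $a$, and $1$ otherwise.

If $f$ is univalent and elliptic, with $f(z_0)=z_0$ and $f'(z_0)=e^{-\mu}$, its
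Koenigs function is a univalent $h$ with $h(z_0)=0$ and $h\circ f=e^{-\mu}h$.
Here either $\Re\mu>0$, or $\Re\mu=0$ and $h(\D)=\D$.

In the two lemmas below, $\Omega$ is the Koenigs domain of a non-elliptic map,
so that $\Omega+i\subset\Omega$. We write $a\asymp b$ if $a/b$ lies between two
positive constants for all large values of the variable.

\begin{lemma}\label{Lem:absorb}
For every compact $K\subset\Lambda$ there is $T\geq0$ such that
$K+it\subset\Omega$ for all $t\geq T$.
\end{lemma}

\begin{proof}
The open sets $\Omega-in$ increase to $\Lambda$, so all but finitely many of
them contain the compact set $K+i[0,1]$.
\end{proof}

\begin{lemma}\label{Lem:base}
If $p,q\in\Lambda$, then $\liminf_{t\to+\infty}\delta^\pm_{\Omega,p}(t)>0$ and
$\delta^\pm_{\Omega,p}(t)\asymp\delta^\pm_{\Omega,q}(t)$.
\end{lemma}

\begin{proof}
For the first claim, apply Lemma~\ref{Lem:absorb} to a small closed disc about
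$p$. For the second, let $T$ be given by that lemma for the segment joining
$\Re p$ to $\Re q$, and put $C:=|p-q|+|T-\Im p|$. If $w\notin\Omega$ and
$\pm\Re(w-p)\geq0$, then
\[
\delta^\pm_{\Omega,q}(t)\leq|w-(p+it)|+C.
\]
Indeed, this is the triangle inequality if $\pm\Re(w-q)\geq0$. Otherwise $\Re w$
lies on the segment, so $\Im w<T$ and the right-hand side is at least $t$.
Therefore $\delta^\pm_{\Omega,q}\leq\delta^\pm_{\Omega,p}+C$. By symmetry and
the first claim, we are done.
\end{proof}

\section{Crosscuts and harmonic measure}\label{Sec:harmonic}

Besides Schwarz reflection, we use the following textbook facts (see \cite{Pom}
and \cite{GM}).

\begin{itemize}
\item[a)] {\sl Koebe's theorem.} If $g$ is univalent in $\D$, then $g(\D)$
contains the disc of centre $g(0)$ and radius $|g'(0)|/4$.

\item[b)] {\sl Harnack's inequalities.} For $z,z'\in\D$ there is $C$ such that
$v(z)\leq Cv(z')$ for all positive harmonic $v$ on $\D$. If $v\geq0$ is harmonic
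on a disc of centre $a$ and radius $r$, then $|\nabla v(a)|\leq2v(a)/r$.

\item[c)] {\sl Lindel\"of's maximum principle.} If $v$ is harmonic and bounded
above on a bounded domain, and $\limsup v\leq0$ at all but finitely many
boundary points, then $v\leq0$.

\item[d)] {\sl Landing of curves} \cite[Proposition 2.14]{Pom}. Let
$h:\D\to\Omega$ be a Riemann map. If a curve in $\Omega$ ends at a point of
$\partial\Omega\cup\{\infty\}$, its preimage ends at a point of $\partial\D$.
Curves with distinct endpoints have preimages with distinct endpoints.

\item[e)] {\sl Crosscuts.} An open Jordan arc $\gamma\subset\D$ with distinct
endpoints $\sigma,\tau\in\partial\D$ divides $\D$ into two Jordan domains. Their
boundaries are $\overline\gamma\cup I^+$ and $\overline\gamma\cup I^-$, where
$I^\pm$ are the two arcs of $\partial\D\setminus\{\sigma,\tau\}$.

\item[f)] {\sl Carath\'eodory's theorem.} A conformal map between Jordan domains
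extends to a homeomorphism of their closures.
\end{itemize}

With $\sigma,\tau,I^\pm$ as in e), let $\omega^\pm$ be the harmonic measure of
$I^\pm$, that is, the bounded harmonic function on $\D$ with boundary values $1$
on $I^\pm$ and $0$ on $I^\mp$. If $M$ is a M\"obius map of $\D$ onto the upper
half-plane with $M(\sigma)=0$ and $M(\tau)=\infty$, these two functions are
$\frac1\pi\arg M$ and $1-\frac1\pi\arg M$, in some order. Hence a sequence
$\{\zeta_k\}\subset\D$ which converges to $\tau$ does so non-tangentially if and
only if
\begin{equation}\label{Eq:nt}
\inf_k\omega^+(\zeta_k)>0\quad\hbox{and}\quad\inf_k\omega^-(\zeta_k)>0.
\end{equation}

\section{Simply connected domains containing a vertical half-line}\label{Sec:key}

In this section $\Omega\subset\C$ is any simply connected domain such that
\[
0\notin\Omega\quad\hbox{and}\quad L:=\{it:t>0\}\subset\Omega.
\]
We abbreviate $\delta^\pm_\Omega:=\delta^\pm_{\Omega,0}$ and put
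$\delta_\Omega:=\min\{\delta^+_\Omega,\delta^-_\Omega\}$. Since $0\notin\Omega$,
the truncation at $t$ has no effect: $\delta^\pm_\Omega(t)$ is the distance from
$it$ to $\{w\notin\Omega:\pm\Re w\geq0\}$, and $\delta_\Omega(t)$ is the
distance from $it$ to $\partial\Omega$.

Let $h:\D\to\Omega$ be a Riemann map and $z_t:=h^{-1}(it)$. By d), the arc
$\gamma:=h^{-1}(L)$ has two distinct endpoints
\[
\sigma:=\lim_{t\to0}z_t,\qquad\tau:=\lim_{t\to+\infty}z_t
\]
on $\partial\D$. They determine arcs $I^\pm$ and harmonic measures $\omega^\pm$.

\begin{theorem}\label{Thm:key}
The arcs $I^\pm$ can be labelled so that, for all $t>0$ and both signs,
\[
\frac{1}{48\,\omega^\pm(z_t)}\leq\frac{\delta^\pm_\Omega(t)}{\delta_\Omega(t)}
\leq3\cdot4^{1/\omega^\pm(z_t)}.
\]
\end{theorem}

We first treat domains which meet the imaginary axis only along $L$.

\begin{proposition}\label{Prop:key}
If $\Omega\cap i\R=L$, the arcs $I^\pm$ can be labelled so that, for all $t>0$
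and both signs,
\[
\frac{1}{16\,\omega^\pm(z_t)}\leq\frac{\delta^\pm_\Omega(t)}{\delta_\Omega(t)}
\leq4^{1/\omega^\pm(z_t)}.
\]
\end{proposition}

\begin{proof}
The non-empty open sets $U^\pm:=\{z\in\D:\pm\Re h(z)>0\}$ partition
$\D\setminus\gamma$, so they are the two Jordan domains in e). Label the arcs so
that $\partial U^\pm=\overline\gamma\cup I^\pm$. By symmetry it suffices to
consider the sign $+$. Fix $t$, and write $\delta:=\delta_\Omega(t)$ and
$\delta^+:=\delta^+_\Omega(t)$. Composing $h$ with an automorphism of $\D$, we
may assume that $z_t=0$.

\smallskip
(i) {\sl The upper bound.} The function
\[
G(z):=\log\left|\frac{h(z)-it}{z}\right|
\]
is harmonic in $\D$, and $G(0)=\log|h'(0)|\leq\log(4\delta)$ by Koebe's theorem.
All cluster values of $h$ on $\partial\D$ belong to
$\partial\Omega\cup\{\infty\}$. Thus $\liminf G\geq\log\delta$ at each point of
$\partial\D$, and in particular $G$ is bounded below. Near a point of $I^+$ we
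also have $\Re h>0$, so $\liminf G\geq\log\delta^+$ there. By c),
\[
G\geq\log\delta+\omega^+\log(\delta^+/\delta)\quad\hbox{in }\D.
\]
At the origin this gives $\omega^+(0)\log(\delta^+/\delta)\leq\log4$.

\smallskip
(ii) {\sl The lower bound.} By f), there is a conformal map $\Phi$ of $U^+$ onto
the strip $\{0<\Re\zeta<1\}$ whose boundary extension takes $\gamma$
homeomorphically onto $i\R$ and $I^+$ onto $1+i\R$. We may assume $\Phi(0)=0$.
Comparing boundary values on $\gamma$ and $I^+$, we get from c) that
\begin{equation}\label{Eq:minorant}
\Re\Phi\leq\omega^+\quad\hbox{in }U^+.
\end{equation}
By Schwarz reflection across $L$, the map $\Phi\circ h^{-1}$ extends to a
biholomorphism
\[
\Psi:W:=\{x+iy:\ |x|+iy\in\Omega\}\longrightarrow\{-1<\Re\zeta<1\},
\qquad\Psi(it)=0.
\]
The domain $W$ omits a point at distance $\delta^+$ from $it$. So Koebe's
theorem, applied to $\Psi^{-1}|_\D$, gives $|\Psi'(it)|\geq1/(4\delta^+)$.

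The disc $B$ of centre $it$ and radius $\delta$ lies in $\Omega\cap W$. On $B$,
consider the harmonic functions
\[
u:=\omega^+\circ h^{-1},\qquad v:=u-\Re\Psi.
\]
Both equal $\omega^+(0)$ at the centre, and $u>0$. Also $v\geq0$: on the right
half of $B$ by \eqref{Eq:minorant}, and on the rest because $\Re\Psi\leq0$
there. Hence, by b),
\[
\frac{1}{4\delta^+}\leq|\Psi'(it)|=|\nabla u(it)-\nabla v(it)|
\leq\frac{4\,\omega^+(0)}{\delta}.\qedhere
\]
\end{proof}

A square root reduces the general case to this one.

\begin{proof}[Proof of Theorem~\ref{Thm:key}]
Let $Q(\zeta):=-i\zeta^2$. As $\Omega$ is simply connected and omits $0$, there
is a holomorphic branch $R$ of $Q^{-1}$ on $\Omega$ with $R(is^2)=is$ for all
$s>0$. The simply connected domain $D:=R(\Omega)$ contains $L$ and omits $0$. It
also omits $-L$, because $Q$ is even and is injective on $D$. Thus
Proposition~\ref{Prop:key} applies to $D$ and its Riemann map $R\circ h$, for
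which the preimage of $is$ is $z_{s^2}$. It therefore suffices to prove that
\begin{equation}\label{Eq:root}
s\,\delta^\pm_D(s)\leq\delta^\pm_\Omega(s^2)\leq3s\,\delta^\pm_D(s),\qquad s>0.
\end{equation}
Let $H(t,r):=\{w:|w-it|<r,\ \pm\Re w\geq0\}$. Then $H(t,r)\subset\Omega$ if and
only if $r\leq\delta^\pm_\Omega(t)$, and likewise for $D$. We use the identities
\[
\Re Q(\zeta)=2\,\Re\zeta\;\Im\zeta,\qquad
|Q(\zeta)-is^2|=|\zeta-is|\,|\zeta+is|.
\]

First let $r:=\delta^\pm_D(s)\leq s$. Every $w\in H(s^2,sr)$ lies in the upper
half-plane, so $w=Q(\zeta)$ with $\Im\zeta>0$. Since $|\zeta+is|>s$, we have
$\zeta\in H(s,r)\subset D$, and so $w\in\Omega$. This is the first inequality in
\eqref{Eq:root}.

Now let $r:=\delta^\pm_\Omega(s^2)/(3s)<s$. On $H(s,r)$ we have $\Im\zeta>0$ and
$|\zeta+is|<3s$, so $Q$ maps $H(s,r)$ into $H(s^2,3sr)\subset\Omega$. The
continuous function $R(Q(\zeta))/\zeta$ takes values in $\{1,-1\}$ on the
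connected set $H(s,r)$, and equals $1$ at $is$. Hence $H(s,r)\subset D$, which
is the second inequality.
\end{proof}

\section{The proofs of Theorem~\ref{Thm:main} and Theorem~\ref{Thm:semi}}
\label{Sec:proofs}

\begin{proof}[Proof of Theorem~\ref{Thm:main}]
Suppose first that $\Omega=\Lambda$, so that $f$ is an automorphism. If $\Omega$
is a strip, $f$ is conjugate to a dilation of the upper half-plane and both
functions $\delta^\pm_{\Omega,p}$ are eventually constant, so (1) and (2) hold.
If $\Omega$ is a half-plane, $f$ is conjugate to a real translation of the upper
half-plane, and one of $\delta^\pm_{\Omega,p}(t)$ equals $t$ while the other is
bounded, so (1) and (2) fail.

Otherwise, pick a point of $\Lambda\setminus\Omega$. By Lemma~\ref{Lem:absorb},
the vertical line through it has a highest point outside $\Omega$. After a
translation, this point is $0$. Then $0\in\Lambda\setminus\Omega$ and
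$L\subset\Omega$, so Section~\ref{Sec:key} applies to the Koenigs function $h$.
Since $z_n=f^{\circ(n-1)}(z_1)$, the endpoint $\tau$ of $\gamma$ is the
Denjoy-Wolff point.

Harnack's inequality for the functions $\omega^\pm\circ f^{\circ(n-1)}$, at the
points $f(z)$ and $z_1$, gives
\[
\omega^\pm(f^{\circ n}(z))\asymp\omega^\pm(z_n).
\]
So, by \eqref{Eq:nt}, condition (1) holds if and only if both sequences
$\omega^\pm(z_{n_k})$ are bounded away from $0$. By Theorem~\ref{Thm:key}, this
happens if and only if both sequences
$\delta^\pm_\Omega(n_k)/\delta_\Omega(n_k)$ are bounded, that is,
$\delta^+_{\Omega,0}(n_k)\asymp\delta^-_{\Omega,0}(n_k)$. By
Lemma~\ref{Lem:base}, this is equivalent to (2).
\end{proof}

\begin{remark}
Theorem~\ref{Thm:key} holds for all real $t>0$. Hence, for a non-elliptic
semigroup $(\phi_t)$, the same proof with $\phi_{t-1}$ in place of
$f^{\circ(n-1)}$ gives the criterion along any real times $t_k\to+\infty$, which
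is \cite[Theorem 1.1(1)]{BCDGZ}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{Thm:semi}]
We check along the way that $\Omega^\ast$ is a simply connected domain, so that
$(\phi_t)$ is well defined.

Let $f$ be non-elliptic. Since $\Omega+i\subset\Omega$, we have
\begin{equation}\label{Eq:star}
\Omega^\ast=\{w\in\C:[w,w+i]\subset\Omega\},
\end{equation}
so $\Omega^\ast$ is open. By Lemma~\ref{Lem:absorb},
$\bigcup_n(\Omega^\ast-in)=\Lambda$. A compact subset of $\Omega^\ast$ stays in
$\Omega^\ast$ when translated upwards, and by the same lemma its convex hull
eventually lies in $\Omega^\ast$. So $\Omega^\ast$ is connected and simply
connected. Thus $h^\ast$ is a Koenigs function of $\phi_1$ with the same
$\Lambda$ as for $f$, which gives (1) and (3).

By \eqref{Eq:star}, if $w\notin\Omega^\ast$, then $w+is\notin\Omega$ for some
$s\in[0,1]$. Hence, for $p\in\Omega^\ast$,
\[
\delta^\pm_{\Omega^\ast,p}\leq\delta^\pm_{\Omega,p}
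\leq\delta^\pm_{\Omega^\ast,p}+1.
\]
With the first claim of Lemma~\ref{Lem:base} for $\Omega^\ast$, this gives
$\delta^\pm_{\Omega^\ast,p}\asymp\delta^\pm_{\Omega,p}$. Now (4) follows by
applying Theorem~\ref{Thm:main} to $f$ and to $\phi_1$.

Let $f$ be elliptic. If $\Re\mu=0$, then $\Omega^\ast=\Omega=\D$. If $\Re\mu>0$,
then $\Omega^\ast=\{w:e^{-\mu t}w\in\Omega\hbox{ for }0\leq t\leq1\}$ is open
and contains $0$. The flow $e^{-\mu t}w$ moves each compact subset, within
$\Omega^\ast$, into a small disc about $0$, so $\Omega^\ast$ is again a simply
connected domain. In both cases $\phi_1=(h^\ast)^{-1}\circ(e^{-\mu}h^\ast)$
fixes $z_0$ and has derivative $e^{-\mu}$ there. This gives (1) and (2).
\end{proof}

\section{Boundary regular fixed points: a counterexample}\label{Sec:BRFP}

Let ${\rm Fix}_A(f)$ be the set of $\xi\in\partial\D$ at which $f$ has angular
limit $\xi$ and $f'$ has angular limit $A<+\infty$. Unless $f$ is the identity,
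such a point has $A\leq1$ only if it is the Denjoy-Wolff point (see \cite{Abate}
or \cite{BCD}). So ${\rm Fix}_1(f)$ is $\partial\D$ for the identity, a single
point for a parabolic map, and empty otherwise. By Theorem~\ref{Thm:semi}, it is
in bijection with ${\rm Fix}_1(\phi_1)$.

For $A>1$, the bijection in \cite[Theorem 1.1(4)]{BR} is deduced from a
correspondence between ${\rm Fix}_A(f)$ and vertical strips in $\Omega$
\cite[Theorem 6.1]{BR}. That correspondence holds for semigroups. For a single
map, however, a fixed point can also come from a periodic channel which is not
straight.

\begin{proposition}\label{Prop:example}
There is a univalent parabolic map $f:\D\to\D$ such that
${\rm Fix}_A(f)\neq\emptyset$ for some $A>1$, while its semigroup-fication
satisfies ${\rm Fix}_A(\phi_1)=\emptyset$ for all $A>1$.
\end{proposition}

\begin{proof}
Let
\[
S:=\{x+iy:|x-\sin(2\pi y)|<1/2\},\qquad\Omega:=S\cup\{\Im w>0\}.
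\]
The homeomorphism $x+iy\mapsto x-\sin(2\pi y)+iy$ takes $\Omega$ onto a domain
starlike about $0$, so $\Omega$ is simply connected. Also $S+i=S$,
$\Omega+i\subset\Omega$ and $\Lambda=\C$. Hence a Riemann map $h:\D\to\Omega$ is
a Koenigs function of the parabolic map $f:=h^{-1}\circ(h+i)$.

No closed vertical segment of length $1$ lies in $S$, so
$\Omega^\ast\subset\{\Im w>-1\}$ by \eqref{Eq:star}. By a theorem of
Poggi-Corradini \cite{PC1}, a holomorphic self-map $g$ of $\D$ with
${\rm Fix}_A(g)\neq\emptyset$ for some $A>1$ has a backward orbit, {\sl i.e.}, a
sequence $\{a_n\}_{n\geq0}\subset\D$ with $g(a_{n+1})=a_n$. For $g=\phi_1$ this
would give $h^\ast(a_0)-in\in\Omega^\ast$ for all $n$, which is impossible.

On the other hand, $b_n:=h^{-1}(-in)$ is a backward orbit of $f$. We show that
it leads to a fixed point by a standard argument (compare \cite{PC2}). The
points $-in$, $n\geq1$, lie on the curve
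$\Gamma:=\{\sin(2\pi y)+iy:y\leq-1\}\subset\Omega$, which ends at $\infty$. By
d), $b_n$ converges to some $\xi\in\partial\D$. By the Schwarz-Pick lemma, the
hyperbolic distance between $b_{n+1}$ and $b_n$ is at most that between $0$ and
$i$ in $S$. So $(1-|f(b_n)|)/(1-|b_n|)$ is bounded. As $f(b_n)\to\xi$, Julia's
lemma and the Julia-Wolff-Carath\'eodory theorem give $\xi\in{\rm Fix}_A(f)$ for
some finite $A$.

It remains to see that $\xi$ is not the Denjoy-Wolff point $\tau$, which is the
endpoint of $h^{-1}(\Gamma')$ for $\Gamma':=\{it:t\geq1\}$. The segment
$\Omega\cap\R=(-1/2,1/2)$ separates $\Gamma$ from $\Gamma'$ in $\Omega$. By d),
its preimage has two distinct endpoints, both different from $\xi$ and from
$\tau$. By e), $\xi$ and $\tau$ lie in different open arcs between these
endpoints. Thus $\xi\neq\tau$, and $A>1$.
\end{proof}

\end{document}
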